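\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hz}{\hat{\zeta}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[The weak Riemann hypothesis for Weng zeta functions]
{A short proof of the weak Riemann hypothesis\\
for Weng zeta functions of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, uniform in the root system and with no geometric
hypothesis, that a Weng zeta function of a Chevalley group over $\Q$ has only
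finitely many zeros that are multiple or off the critical line.
\end{abstract}
\maketitle

\section{Introduction}

To a split semisimple group $G$ over $\Q$ and a maximal parabolic subgroup $P$,
Weng \cite{We1} attached a meromorphic function $\hz_P(s)$. It is a finite sum
of products of rational functions and shifted Riemann zeta functions, and its
zeros behave much better than this description suggests. The smallest case
shows the pattern. Put
\[
\hz(u)=\pi^{-u/2}\Gamma(u/2)\zeta(u).
\]
For $G=SL(2)$ one has
\[
\hz_P(s)=\frac{\hz(s+2)}{s}-\frac{\hz(s+1)}{s+2}.
\]
Up to normalization, this is the integral of a truncated Eisenstein series over
the modular surface. It is invariant under $s\mapsto-2-s$, and it vanishes only
on the line $\Re s=-1$ (see \cite{LS}).

For a group of rank $r$, the formula for the analogous integral is a sum over
the Weyl group in $r$ variables. Weng sets the truncation parameter to zero,
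takes $r-1$ residues determined by $P$, and clears the zeta factors from the
denominators. He made two conjectures about the resulting function.
\medskip

\noindent{\bf Conjecture 1.} The function $\hz_P(s)$ is invariant under
$s\mapsto-c-s$ for some rational number $c$.
\smallskip

\noindent{\bf Conjecture 2.} It vanishes only on the critical line
$\Re s=-c/2$.
\medskip

Komori \cite{Ko} proved Conjecture 1. Conjecture 2 was proved for several
groups of small rank in \cite{LS,Su,SW,Ki}. For arbitrary $(G,P)$, Ki, Komori
and Suzuki \cite{KKS} obtained the theorem below. When $G\ne SL(n)$ they assumed
that a certain constant is positive, which they called the volume hypothesis.
For $SL(n)$ they took this positivity from Weng's formula for the volume of the
space of semistable lattices. Weng later established the weak Riemann
hypothesis in general, within the theory of stability and Eisenstein periods
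developed in his book \cite{We2} (see the summary in \cite[Sections 1
and 7]{We3}). Our contribution is a short and elementary proof.

\begin{theorem}[Weak Riemann Hypothesis]\label{main}
Let $G$ be a connected split semisimple group over $\Q$, and let $P$ be a
standard maximal parabolic subgroup. With finitely many exceptions, the zeros of
$\hz_P(s)$ are simple and lie on the critical line.
\end{theorem}

\begin{remark}
From \cite{Ki,KKS} we keep the plan of writing the function as a sum of two
mirror images and finding the dominant term of one of them. The three long or
deep parts of \cite{KKS} are replaced as follows.
\begin{enumerate}
\item Products of zeta functions are compared there by means of chains of roots,
constructed type by type \cite[Section 8, Appendix 1]{KKS}. Here a Jordan basis
of one nilpotent operator suffices (Section \ref{sec:chains}).
\item The zeros are located there by a zero-free region on the left, two zero
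counts, a Hadamard factorization and a result of de Bruijn, with a further
argument for simplicity \cite[Sections 7, 11--14]{KKS}. Here one application of
the Schwarz--Pick lemma gives both location and simplicity
(Lemma \ref{pick}).
\item The volume hypothesis is proved here for every root system, without
Eisenstein series or reduction theory (Section \ref{sec:volume}).
\end{enumerate}
\end{remark}

\begin{remark}
The proof uses only textbook facts about root systems, semisimple Lie algebras,
holomorphic functions and $\zeta(u)$. No result of \cite{KKS,Ko,We2} is
assumed, nor is the Riemann hypothesis for $\zeta(u)$. Borrowed ideas are
credited where they occur.
\end{remark}

Section \ref{sec:def} contains the definitions. Section \ref{sec:outline}
outlines the proof, and Section \ref{sec:example} illustrates it for $SL(3)$.
Sections \ref{sec:one} to \ref{sec:three} deduce Theorem \ref{main} from two
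propositions, which are proved in Sections \ref{sec:prelim} to
\ref{sec:volume}.

\section{Definition of Weng zeta functions for $(G,P)$}\label{sec:def}

\subsection{Root system and the Weyl group}
Let $\Phi$ be a reduced root system, possibly reducible, spanning a Euclidean
space $V$. We extend the inner product bilinearly to $V_\C$. Let
$\Delta=\{\alpha_1,\dots,\alpha_r\}$ be the simple roots, $\Phi^\pm$ the
positive and negative roots, $\lambda_1,\dots,\lambda_r$ the fundamental
weights, $W$ the Weyl group and $w_0$ its longest element. Write
\[
\alpha^\vee=\frac{2\alpha}{\ip\alpha\alpha},\quad
\rho=\frac12\sum_{\alpha\in\Phi^+}\alpha,\quad
\hgt\alpha^\vee=\ip\rho{\alpha^\vee},\quad
\Phi_w=\Phi^+\cap w^{-1}\Phi^-.
\]
For $J\subset\Delta$, let $\Phi_J$ be the subsystem with simple roots $J$, and
let $W_J,w_J,\rho_J$ be its Weyl group, longest element and half sum of
positive roots. Recall that
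\begin{equation}\label{roots}
\begin{gathered}
w_JJ=-J,\qquad \Phi_{w_0w_J}=\Phi^+\setminus\Phi_J,\qquad
w_J\rho=\rho-2\rho_J,\\
\ip{\rho_J}{\alpha^\vee}=\hgt\alpha^\vee\quad(\alpha\in\Phi_J).
\end{gathered}
\end{equation}

Now let $\Phi$ be the root system of $G$, and let $P$ correspond to $\alpha_p$.
For $J=\Delta_p:=\Delta\setminus\{\alpha_p\}$ we use the subscript $p$ in place
of $J$. Put
\[
\fW_p=\{w\in W: w\Delta_p\subset\Delta\cup\Phi^-\},\qquad
c_p=2\ip{\lambda_p-\rho_p}{\alpha_p^\vee},
\]
\[
k_\alpha=\ip{\lambda_p}{\alpha^\vee},\qquad m_\alpha=\ip{\rho_p}{\alpha^\vee}.
\]
The set $\fW_p$ contains $\mathrm{id}$ and $w_0$. Pairing with the simple
coroots shows that $\rho=\rho_p+\frac12c_p\lambda_p$. Throughout the paper
\[
z=s+c_p/2,\qquad\text{so that}\qquad \rho+s\lambda_p=\rho_p+z\lambda_p .
\]
The critical line is $\Re z=0$.

\subsection{Definition in terms of the root system}
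We have $\hz(u)=\hz(1-u)$ and $\hz(u)>0$ for $u>1$. The only poles of $\hz$ are
simple ones at $0$ and $1$, and the residue at $1$ is $1$. The zeros $\nu$ of
$\xi(u)=u(u-1)\hz(u)$ are nonreal and satisfy $0<\Re\nu<1$. Counting them with
multiplicity, we have
\begin{equation}\label{hadamard}
\xi(u)=\lim_{Y\to\infty}\prod_{|\Im\nu|\le Y}\Bigl(1-\frac u\nu\Bigr)
=\lim_{Y\to\infty}\prod_{0<\Im\nu\le Y}\Bigl(1+\frac{u(u-1)}{\nu(1-\nu)}\Bigr).
\end{equation}
See \cite{Ed} for these facts. Put $\phi(u)=\hz(u)/\hz(u+1)$. By Stirling's
formula, $\phi(u)\to0$ as $u\to+\infty$.

For $w\in W$ and $\lambda=\rho+\sum_js_j\lambda_j$, let
\[
\tau_w(\lambda)=\prod_{\alpha\in w^{-1}\Delta}\frac1{\ip\lambda{\alpha^\vee}-1}
\prod_{\alpha\in\Phi_w}\phi(\ip\lambda{\alpha^\vee}).
\]
Weng's period is $\sum_w\tau_w$. Take the residues of $\tau_w$ at $s_j=0$ for
all $j\ne p$, put $s_p=s$, and call the result $t_w(z)$. Set
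$\omega_p(s)=\sum_{w\in W}t_w(z)$. As in \cite[Section 2.2]{KKS}, the Weng zeta
function is defined by
\begin{equation}\label{def}
\hz_P(s)=\omega_p(s)\prod_{k\ge0}\prod_{h\ge2}\hz(ks+h)^{M_p(k,h)},
\end{equation}
where
\begin{align*}
M_p(k,h)&=\max_{w\in\fW_p}\bigl(N_{p,w}(k,h-1)-N_{p,w}(k,h)\bigr),\\
N_{p,w}(k,h)&=\#\{\alpha\in w^{-1}\Phi^-: k_\alpha=k,\ \hgt\alpha^\vee=h\}.
\end{align*}

\subsection{The residues}
We compute $t_w$ as in \cite{Ko}. Near a generic point of the line
$\rho_p+\C\lambda_p$, the only singular factors of $\tau_w$ are those with
$\alpha=\alpha_j\in\Delta_p$. Such a root occurs in the first product if
$w\alpha_j\in\Delta$, in the second if $w\alpha_j\in\Phi^-$, and otherwise in
neither. Its factor depends only on $s_j$ and has a simple pole at $s_j=0$.
Hence $t_w$ is the restriction of $\tau_w\prod_{j\ne p}s_j$ to the line, and it
vanishes unless $w\in\fW_p$.

Put $\phi^*(1)=1/\hz(2)$, and $\phi^*(h)=\phi(h)$ for $h\ge2$. For $w\in\fW_p$
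we obtain $t_w=C_wR_w\Theta_w$, where
\begin{gather*}
C_w=\prod_{\alpha\in(w^{-1}\Delta\cap\Phi_p)\setminus\Delta_p}
\frac1{\hgt\alpha^\vee-1}
\prod_{\alpha\in\Phi_w\cap\Phi_p}\phi^*(\hgt\alpha^\vee),\\
R_w(z)=\prod_{\alpha\in(w^{-1}\Delta)\setminus\Phi_p}
\frac1{k_\alpha z+m_\alpha-1},\qquad
\Theta_w(z)=\prod_{\alpha\in\Phi_w\setminus\Phi_p}\phi(k_\alpha z+m_\alpha).
\end{gather*}
We write $\Theta=\Theta_{w_0}$. In the same way, the residue of $\sum_w\tau_w$
in all $r$ variables is
\begin{equation}\label{A}
A(\Phi)=\sum_{\substack{w\in W\\ w\Delta\subset\Delta\cup\Phi^-}}\
\prod_{\alpha\in(w^{-1}\Delta)\setminus\Delta}\frac1{\hgt\alpha^\vee-1}
\prod_{\alpha\in\Phi_w}\phi^*(\hgt\alpha^\vee),
\end{equation}
with $A(\emptyset)=1$. The volume hypothesis of \cite{KKS} says that
$A(\Phi_p)>0$ for every $p$.

\section{Outline of the proof}\label{sec:outline}

All $O$-estimates refer to $|z|\to\infty$ in the closed half-plane $\Re z\ge0$.
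\medskip

\noindent{\bf 1.} An involution of $W$ gives a decomposition
$\omega_p(s)=\varepsilon(z)+\Theta(z)\varepsilon(-z)$.
\medskip

\noindent{\bf 2.} Each $\Theta_w$ is $O(1)$, and $R_w=O(|z|^{-2})$ outside two
cosets of $W_p$. Since $A(\Phi_p)\ne0$, the quotient
$S(z)=-\Theta(z)\varepsilon(-z)/\varepsilon(z)$ equals $\Theta(z)+O(|z|^{-1})$.
\medskip

\noindent{\bf 3.} The large zeros of $\hz_P$ in this half-plane are those of
$1-S$. The Schwarz--Pick lemma gives $|1-S(z)|\ge\Re z/|z|^2$ for large $|z|$,
which forces them to be simple and on $\Re z=0$.

\section{Case of $(SL(3),P_{2,1})$}\label{sec:example}

Here $z=s+3/2$, and
\[
\omega_p(s)=R(z)-\frac{6/\pi}{z^2-9/4}\,\frac{\hz(z+1/2)}{\hz(z+3/2)}
+R(-z)\,\frac{\hz(z-1/2)}{\hz(z+3/2)},
\]
where $R(z)=(z-3/2)^{-1}-(3/\pi)(z-1/2)^{-1}$. The function $\varepsilon$ is the
first term plus half of the second. Both zeta quotients are $O(1)$, so
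$\varepsilon(z)=(1-3/\pi)z^{-1}+O(|z|^{-2})$. The volume hypothesis is the
inequality $\pi>3$.

\section{The first step of the proof of Theorem \ref{main}}\label{sec:one}

The following symmetry is due to Komori \cite{Ko}.

\begin{lemma}\label{sym}
For every $w\in W$ we have $t_{w_0ww_p}(z)=\Theta(z)\,t_w(-z)$.
\end{lemma}

\begin{proof}
The functions
\[
D(\lambda)=\prod_{\alpha\in\Phi^+}\hz(\ip\lambda{\alpha^\vee}+1),\qquad
F(\lambda)=D(\lambda)\prod_{\alpha\in\Delta}\frac1{\ip\lambda{\alpha^\vee}-1}
\]
are invariant under $-w_0$. From $\hz(1-u)=\hz(u)$ we get
\[
D(w\lambda)=D(\lambda)\prod_{\alpha\in\Phi_w}\phi(\ip\lambda{\alpha^\vee}),
\qquad\text{hence}\qquad \tau_w(\lambda)=\frac{F(w\lambda)}{D(\lambda)}.
\]
Put $\lambda'=-w_p\lambda$. Then $F(w_0ww_p\lambda)=F(w\lambda')$ and
$D(\lambda')=D(w_0w_p\lambda)$, so \eqref{roots} gives
\[
\tau_{w_0ww_p}(\lambda)=\tau_w(\lambda')
\prod_{\alpha\in\Phi^+\setminus\Phi_p}\phi(\ip\lambda{\alpha^\vee}).
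\]
The map $\lambda\mapsto\lambda'$ permutes the coordinates $s_j$ with $j\ne p$,
and it sends $\rho_p+z\lambda_p$ to $\rho_p-z\lambda_p$. Multiply by
$\prod_{j\ne p}s_j$ and restrict to the line.
\end{proof}

The cosets $W_p$ and $w_0W_p$ are distinct, because $w_0\lambda_p\ne\lambda_p$.
Let $W^*$ be the complement of their union. The involution $w\mapsto w_0ww_p$
exchanges the two cosets and preserves $W^*$. Define
\[
R(z)=\sum_{w\in W_p}t_w(z),\qquad
\varepsilon(z)=R(z)+\frac12\sum_{w\in W^*}t_w(z).
\]
Lemma \ref{sym} yields
\begin{align}
\Theta(z)\varepsilon(-z)&=\Theta(z)R(-z)+\frac12\sum_{w\in W^*}t_w(z),
\label{mirror}\\
\omega_p(s)&=\varepsilon(z)+\Theta(z)\varepsilon(-z).\label{split}
\end{align}

\section{The second step of the proof of Theorem \ref{main}}\label{sec:two}

The next two propositions are proved in Sections \ref{sec:chains} and
\ref{sec:volume}.

\begin{proposition}\label{chains}
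{\rm(1)} For every $w\in\fW_p$ we have $\Theta_w(z)=O(1)$.

{\rm(2)} There are a constant $\kappa>0$ and a finite product
$E(z)=\prod_i\hz(k_iz+b_i+1)$, with $k_i\ge1$ and $b_i\ge0$, such that
\[
\Theta(z)=E(-z)/E(z),\qquad \hz_P(s)=\kappa E(z)\,\omega_p(s).
\]
\end{proposition}

\begin{proposition}\label{volume}
We have $A(\Phi)>0$ for every reduced root system $\Phi$.
\end{proposition}

They determine the dominant term. Its coefficient was identified in
\cite[Section 10]{KKS}.

\begin{proposition}\label{dominant}
With $A=A(\Phi_p)>0$, we have $\varepsilon(z)=A/z+O(|z|^{-2})$ and
\[
S(z):=-\frac{\Theta(z)\varepsilon(-z)}{\varepsilon(z)}=\Theta(z)+O(|z|^{-1}).
\]
\end{proposition}

\begin{proof}
The factors of $R_w$ correspond to the simple roots $\beta$ with
$\ip{w\lambda_p}{\beta^\vee}\ne0$, and these numbers are the coefficients of
$z$. Suppose that there is only one factor. Then $w\lambda_p$ or
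$w_0w\lambda_p$ is dominant, hence equal to $\lambda_p$. The stabilizer of
$\lambda_p$ is $W_p$, so $w\notin W^*$. By Proposition \ref{chains}(1), we
therefore have $t_w=O(|z|^{-2})$ for all $w\in W^*$.

Let $w\in W_p\cap\fW_p$. Then $\Theta_w=1$, and $R_w(z)=1/(z+\text{const})$
because $w\lambda_p=\lambda_p$. Also $w^{-1}\Delta\cap\Phi_p=w^{-1}\Delta_p$
and $\Phi_w\subset\Phi_p$, so these $C_w$ are exactly the terms of \eqref{A}
for $\Phi_p$. Thus $R$ is a rational function whose expansion at infinity
begins with $A/z$. This gives the estimate for $\varepsilon$. By
\eqref{mirror} it also gives
$\Theta(z)\varepsilon(-z)=-A\Theta(z)/z+O(|z|^{-2})$. Divide the two estimates.
\end{proof}

\section{The third step of the proof of Theorem \ref{main}}\label{sec:three}

The following lemma is of Hermite--Biehler type. A closely related criterion was
proved by Vel\'asquez Casta\~n\'on \cite[Section 3]{Ve} by counting zeros. The
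use of a finite Blaschke product with the Phragm\'en--Lindel\"of principle also
appears there.

\begin{lemma}\label{pick}
Let $S$ be meromorphic on $\C$. Suppose that $|S|=1$ on the imaginary axis,
that $S(z)=O(1)$, and that $S(a)\to0$ as $a\to+\infty$. Then
\[
|1-S(z)|\ge\frac{\Re z}{|z|^2}\qquad\text{for $\Re z>0$ and $|z|$ large.}
\]
Consequently every zero of $1-S$ with $\Re z\ge0$ and $|z|$ large is purely
imaginary and simple.
\end{lemma}

\begin{proof}
The function $S$ has finitely many poles $z_1,\dots,z_n$ in $\Re z>0$, listed
with multiplicity. Put
\[
B(z)=\prod_{j=1}^n\frac{z-z_j}{z+\bar z_j},\qquad g=BS.
\]
Then $g$ is holomorphic, bounded and nonconstant in $\Re z\ge0$, and $|g|=1$ on
the boundary. By the Phragm\'en--Lindel\"of principle, $|g|<1$ in $\Re z>0$.

Fix a real $a\ge3+4\sum_j\Re z_j$ with $|g(a)|\le1/2$, and let $x=\Re z>0$. The
Schwarz--Pick lemma says that
\[
\left|\frac{g(z)-g(a)}{1-\overline{g(a)}g(z)}\right|
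\le\left|\frac{z-a}{z+a}\right|.
\]
Squaring and subtracting from $1$, we get
\[
\frac{4ax}{|z+a|^2}\le
\frac{(1-|g(z)|^2)(1-|g(a)|^2)}{|1-\overline{g(a)}g(z)|^2}\le4(1-|g(z)|^2).
\]
On the other hand, $1-\prod_jy_j\le\sum_j(1-y_j)$ for $y_j\in[0,1]$, so
\[
1-|B(z)|^2\le\sum_j\frac{4x\Re z_j}{|z+\bar z_j|^2}.
\]
Since $|B|\le1$ and $|g|\le1$, for large $|z|$ we obtain
\[
2|1-S|\ge2|B-g|\ge|B|^2-|g|^2\ge
x\Bigl(\frac a{|z+a|^2}-\sum_j\frac{4\Re z_j}{|z+\bar z_j|^2}\Bigr)
\ge\frac{2x}{|z|^2}.
\]
This excludes large zeros with $x>0$. If $S(it)=1$ with $t$ real and $|t|$
large, put $z=x+it$, divide by $x$ and let $x\to0$. This gives
$|S'(it)|\ge t^{-2}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $H=E\varepsilon$. By \eqref{split} and Proposition \ref{chains}(2), we have
$S(z)=-H(-z)/H(z)$ and
\[
\hz_P(s)=\kappa\bigl(H(z)+H(-z)\bigr)=\kappa H(z)\bigl(1-S(z)\bigr).
\]
In particular $\hz_P$ is even in $z$, which is its functional equation.

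Since $H$ is real on the real axis, $|S|=1$ on the imaginary axis. By
Propositions \ref{dominant} and \ref{chains}(1), $S=O(1)$. As $\Theta$ is a
nonempty product of factors $\phi(kz+m)$ with $k\ge1$, we also have $S(a)\to0$
as $a\to+\infty$. So Lemma \ref{pick} applies.

For $\Re z\ge0$ and $|z|$ large, $H$ has neither zeros nor poles. This holds for
$\varepsilon$ by Proposition \ref{dominant}, and for $E$ because $\hz(u)\ne0$
when $\Re u\ge1$. Hence the zeros of $\hz_P$ in this region are simple and lie
on $\Re z=0$. By evenness the same is true of all zeros outside some disc, and
the disc contains only finitely many zeros.
\end{proof}

\section{Preliminaries for the proofs of Propositions \ref{chains} and
\ref{volume}}\label{sec:prelim}

We use Kostant's principal $\mathfrak{sl}_2$ \cite{Kos}. Grouping zeta factors
by such a subalgebra of the dual Lie algebra is a familiar device in the theory
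of Eisenstein series; see for example \cite{KO}.

Let $\g$ be the complex semisimple Lie algebra with Cartan subalgebra $V_\C$ and
root system $\Phi^\vee$. Choose root vectors $X_\alpha$ $(\alpha\in\Phi)$ with
\[
[y,X_\alpha]=\ip y{\alpha^\vee}X_\alpha\quad(y\in V_\C),\qquad
[X_\alpha,X_{-\alpha}]=\alpha .
\]
For $J\subset\Delta$, write $2\rho_J=\sum_{\alpha\in J}n_\alpha\alpha$ and put
\[
e=\sum_{\alpha\in J}X_\alpha,\qquad f=\sum_{\alpha\in J}n_\alpha X_{-\alpha}.
\]
Then $[e,f]=2\rho_J$, $[\rho_J,e]=e$ and $[\rho_J,f]=-f$. So $\g$ is an
$\mathfrak{sl}_2$-module under the adjoint action, trivial if $J=\emptyset$.

We call the eigenvalues of $\ad\rho_J$ \emph{levels}. Every submodule is a direct
sum of irreducible ones. An irreducible one has the levels $-b,-b+1,\dots,b$,
each once, where the \emph{top level} $b\ge0$ is an integer or half-integer. On
it, $e$ raises the level by one and kills only the top level. If $b$ is an
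integer, $fe$ acts at level $0$ by $b(b+1)$. In particular,
\begin{equation}\label{inj}
e^{-2a}v\ne0\quad\text{for every nonzero $v\in\g$ of level $a\le0$.}
\end{equation}

\section{Proof of Proposition \ref{chains}}\label{sec:chains}

Take $J=\Delta_p$, so that $X_\alpha$ has level $m_\alpha$. For $k\ge1$, let
$\g_k$ be the span of the $X_\alpha$ with $k_\alpha=k$. It is a submodule. For
$w\in\fW_p$, let $U_{w,k}\subset\g_k$ be the span of those $X_\alpha$ with
$w\alpha\in\Phi^-$.

The space $U_{w,k}$ is stable under $e$ (compare \cite[Lemma 8.1]{KKS}). Indeed,
let $w\alpha\in\Phi^-$ and $\beta\in\Delta_p$, and suppose that
$\alpha^\vee+\beta^\vee$ is a coroot. Its image under $w$ has height at most
$-1+1=0$, so it is negative.

\subsection{Proof of (1)}
Choose a Jordan basis for $e$ on $U_{w,k}$ consisting of vectors of pure level.
The usual construction provides one, since the kernels and images of the powers
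of $e$ are graded by level. Consider one of its chains
$v,ev,\dots,e^{b-a}v$, with levels $a,a+1,\dots,b$ and $e^{b-a+1}v=0$. If $a<0$,
then \eqref{inj} gives $b-a\ge-2a$. So in all cases
\begin{equation}\label{ab}
a\le b,\qquad a+b\ge0 .
\end{equation}
The Jordan basis and the basis of root vectors have the same multiset of levels.
Hence $\Theta_w$ is the product, over all $k$ and all chains, of
\begin{equation}\label{tele}
\prod_{m=a}^b\phi(u+m)=\frac{\hz(u+a)}{\hz(u+b+1)}
=\frac{(u+b+1)(u+b)}{(u+a)(u+a-1)}\cdot\frac{\xi(u+a)}{\xi(u+b+1)},
\end{equation}
where $u=kz$. The rational factor tends to $1$.

We bound the last quotient by comparing zeros, as in \cite{LS}. Let $\Re u\ge0$
and let $\nu$ be a zero of $\xi$. The numbers $u+b+1-\nu$ and
$u+a-(1-\bar\nu)$ have the same imaginary part. Their real parts have sum
$2\Re u+a+b$ and difference $b-a+2(1-\Re\nu)$, both nonnegative by \eqref{ab}.
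So the modulus of the first number is at least that of the second. The map
$\nu\mapsto1-\bar\nu$ permutes the zeros of each ordinate, and therefore
\eqref{hadamard} gives $|\xi(u+a)|\le|\xi(u+b+1)|$. \qed

\subsection{Proof of (2)}
Let $n(k,b)$ be the number of irreducible summands of $\g_k$ with top level $b$.
It is the dimension of the kernel of $e$ at level $b$. Put
\[
E(z)=\prod_{k\ge1}\prod_{b\ge0}\hz(kz+b+1)^{n(k,b)}.
\]
We have $U_{w_0,k}=\g_k$, and its irreducible summands give chains with $a=-b$.
Since $\hz(kz-b)=\hz(-kz+b+1)$, formula \eqref{tele} shows that
$\Theta(z)=E(-z)/E(z)$.

For $k\ge1$ and an integer $h$, put $b=h-1-kc_p/2$, so that $ks+h=kz+b+1$. As
$\hgt\alpha^\vee=m_\alpha+k_\alpha c_p/2$, the numbers $N_{p,w}(k,h-1)$ and
$N_{p,w}(k,h)$ are the dimensions of $U_{w,k}$ at levels $b$ and $b+1$. The
operator $e$ maps the first of these spaces to the second, so
\[
N_{p,w}(k,h-1)-N_{p,w}(k,h)\le n(k,b).
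\]
Equality holds for $w=w_0$ if $b\ge0$, and for $w=\mathrm{id}$ if $b<0$. Thus
$M_p(k,h)=n(k,b)$. Whenever $n(k,b)\ne0$, the number $b+kc_p/2$ is the height of
a positive coroot, so $b$ does arise from an integer $h\ge2$. The factors of
\eqref{def} with $k\ge1$ therefore multiply to $E(z)$. Those with $k=0$ give a
positive constant $\kappa$. \qed

\section{Proof of Proposition \ref{volume}}\label{sec:volume}

We may assume that $\Phi\ne\emptyset$. We express $A(\Phi)$ through a linear
functional that is nonnegative on monomials, and then show that it is being
applied to polynomials with nonnegative coefficients.

Use the coordinates $x=\sum_{\alpha\in\Delta}x_\alpha\alpha$ on $V_\C$. Define
affine functions $\ell_\alpha$ $(\alpha\in\Delta)$ and an endomorphism $L(x)$
of $V_\C$ by
\[
\ell_\alpha(x)=\ip x{\alpha^\vee}-2,\qquad
L(x)y=\sum_{\alpha\in\Delta}x_\alpha\ip y{\alpha^\vee}\alpha .
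\]
The number $\ell_\alpha(2\rho_J)$ is zero for $\alpha\in J$ and negative for
$\alpha\notin J$.

For $J\subset\Delta$, take $e,f$ as in Section \ref{sec:prelim}, and consider
the submodule spanned by $J$ and the $X_\alpha$ with $\alpha\in\Phi_J$. Here
$X_\alpha$ has the nonzero integer level $\hgt\alpha^\vee$. The part of level
$0$ is the span of $J$, on which $e$ is injective. So there are $|J|$
irreducible summands, and their top levels $b_{J,i}$ are positive integers. Put
$d_J=\prod_ib_{J,i}(b_{J,i}+1)$. For $K\subset\Delta$ and a polynomial $Q$ on
$V_\C$, define
\[
I_K(Q)=\sum_{J\subset K}
\frac{Q(2\rho_J)}{d_J\prod_{\alpha\in K\setminus J}\ell_\alpha(2\rho_J)} .
\]
Finally, let $\gamma_1<\gamma_2<\cdots$ be the positive ordinates of the zeros
of $\xi$, and put
\[
q_n(x)=\prod_{\Im\nu=\gamma_n}\det\Bigl(1+\frac{L(x)}{\nu(1-\nu)}\Bigr).
\]

\begin{lemma}\label{formula}
The number $A(\Phi)$ is a positive multiple of
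$\lim_{n\to\infty}I_\Delta(q_1\cdots q_n)$.
\end{lemma}

\begin{proof}
The elements $w$ in \eqref{A} are exactly the $w_0w_J$ with $J\subset\Delta$.
These satisfy the condition by \eqref{roots}. Conversely, given $w$, let
$J=\Delta\cap w^{-1}\Delta$. Then $ww_JJ=-wJ\subset\Phi^-$. For
$\alpha\in\Delta\setminus J$, the negative root $w\alpha$ is not in the span of
$wJ\subset\Delta$, and $ww_J\alpha$ is congruent to it modulo that span. So
$ww_J\alpha$ is negative as well, and $ww_J=w_0$.

For $w=w_0w_J$, the set $(w^{-1}\Delta)\setminus\Delta$ consists of the roots
$-w_J\alpha$ with $\alpha\in\Delta\setminus J$. By \eqref{roots},
$\hgt(-w_J\alpha^\vee)-1=\ell_\alpha(2\rho_J)$. The second product in \eqref{A}
is $v_J/v_\Delta$, where
\[
v_J=\prod_{\alpha\in\Phi^+\cap\Phi_J}\frac1{\phi^*(\hgt\alpha^\vee)}
=\prod_i\prod_{h=1}^{b_{J,i}}\frac1{\phi^*(h)}=\prod_i\hz(b_{J,i}+1)>0 .
\]
Hence
\begin{equation}\label{sumJ}
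v_\Delta A(\Phi)=\sum_{J\subset\Delta}
\frac{\prod_i\xi(b_{J,i}+1)}
{d_J\prod_{\alpha\in\Delta\setminus J}\ell_\alpha(2\rho_J)} .
\end{equation}
The commutation relations give $[f,[e,y]]=L(2\rho_J)y$ for $y\in V_\C$. So
$L(2\rho_J)$ has the eigenvalues $b_{J,i}(b_{J,i}+1)$ on the span of $J$, and it
vanishes on the orthogonal complement. By \eqref{hadamard}, the numerator in
\eqref{sumJ} is therefore the limit of $(q_1\cdots q_n)(2\rho_J)$.
\end{proof}

\begin{lemma}\label{functional}
For every $K\subset\Delta$ and every monomial $Q$ in the $x_\alpha$, we have
$I_K(Q)\ge0$.
\end{lemma}

\begin{proof}
We use induction on the degree of $Q$. Clearly $I_\emptyset(1)=1$. We claim that
$I_K(1)=0$ for $K\ne\emptyset$. Passing to $\Phi_K$, we may assume $K=\Delta$.
The derivations of \eqref{A} and \eqref{sumJ} remain valid if $\hz(u)$ is
replaced by $1/(u(u-1))$, so that $\xi=1$ and $\phi(u)=(u+1)/(u-1)$. The right
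side of \eqref{sumJ} then becomes $I_\Delta(1)$, while
\[
\prod_{\alpha\in\Phi^+}(\ip\lambda{\alpha^\vee}-1)\sum_{w\in W}\tau_w(\lambda)
=\sum_{w\in W}\det(w)\prod_{\alpha\in\Phi^+\setminus\Delta}
(\ip{w\lambda}{\alpha^\vee}-1).
\]
This polynomial is alternating, so it vanishes on all $|\Phi^+|$ root
hyperplanes. Its degree is less than $|\Phi^+|$, so it is zero. Hence the
modified period vanishes, and so does its residue. This proves the claim.

For the inductive step, the definition of $I_K$ gives
\[
I_K(\ell_\alpha Q)=I_{K\setminus\{\alpha\}}(Q)\qquad(\alpha\in K).
\]
For $x$ in the span of $K$ we have
$x=2\rho_K+\sum_{\alpha\in K}\ell_\alpha(x)\lambda^K_\alpha$, where the
$\lambda^K_\alpha$ are the fundamental weights of $\Phi_K$. Both $\rho_K$ and
these weights are nonnegative combinations of simple roots. So on this span,
each coordinate has the form $x_\beta=a_0+\sum_{\alpha\in K}a_\alpha\ell_\alpha$
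with $a_0,a_\alpha\ge0$. Therefore
\[
I_K(x_\beta Q)=a_0I_K(Q)+\sum_{\alpha\in K}a_\alpha
I_{K\setminus\{\alpha\}}(Q)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{coefficients}
Each $q_n$ has nonnegative coefficients and constant term $1$.
\end{lemma}

\begin{proof}
Clearly $q_n(0)=1$. The coefficients are real, because $\nu\mapsto1-\bar\nu$
replaces $\mu=\nu(1-\nu)$ by $\bar\mu$. Note that
$\Re\mu=\Re\nu\,(1-\Re\nu)+(\Im\nu)^2>0$. Let $\Omega$ be the domain where
$\Re x_\alpha>0$ for all $\alpha$. For $x\in\Omega$ and $y\ne0$, the number
\[
\ip{\mu y+L(x)y}{\bar y}=\mu\ip y{\bar y}
+\sum_{\alpha\in\Delta}\frac{2x_\alpha}{\ip\alpha\alpha}|\ip y\alpha|^2
\]
has positive real part, so $\mu+L(x)$ is invertible. Thus $q_n$ has the following
property: it is a real polynomial, has no zero in $\Omega$, and is positive at
the real points of $\Omega$.

Let $q$ have this property, and put $q'=\partial q/\partial x_\alpha$. Factoring
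$q$ as a polynomial in $x_\alpha$ shows that $\Re(q'/q)\ge0$ on $\Omega$. By the
open mapping theorem, $q'/q$ vanishes either identically or nowhere on $\Omega$.
So $q'$ is zero or has the property too. By iteration, all partial derivatives
of $q_n$, of every order, are nonnegative at the real points of $\Omega$. By
continuity they are nonnegative at $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{volume}]
By Lemmas \ref{functional} and \ref{coefficients}, we have
$I_\Delta(q_1\cdots q_n)\ge I_\Delta(q_1)$ for all $n$. The determinant of
$L(x)$ is $\prod_\alpha x_\alpha$ times that of the Cartan matrix. Hence the part
of $q_1$ of highest degree is a nonzero, and therefore positive, multiple of
$Q=\prod_\alpha x_\alpha^N$ for some $N\ge1$. This monomial vanishes at $2\rho_J$
unless $J=\Delta$, so $I_\Delta(Q)=Q(2\rho)/d_\Delta>0$. It follows that
$I_\Delta(q_1)>0$, and Lemma \ref{formula} gives $A(\Phi)>0$.
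\end{proof}

\begin{remark}
The elements $w_J$ index the torus-fixed points of the Peterson variety, and
Lemma \ref{functional} is a form of the positivity of Peterson Schubert calculus
\cite{GMS}. An algebraic treatment of that positivity through the Cartan matrix
is given in \cite{GJYZZ}. The argument for Lemma \ref{coefficients} is standard
for polynomials with the half-plane property; see \cite{COSW}. We do not know of
an earlier application of these ideas to the volume hypothesis.
\end{remark}

\end{document}
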